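\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1}: {\it #2}\smallskip}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\title{On the number of non-real roots of flow polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Dong proved in 2026 that a connected bridgeless graph whose flow polynomial has only real roots is the dual of a chordal plane graph. We show that non-real roots in fact occur in positive proportion. There is an absolute constant $c>0$ such that, with two exceptions, every graph $G=(V,E)$ to which none of the standard reductions of the flow polynomial applies has at least $c|E|$ non-real flow roots. It follows that a bridgeless graph with $s$ non-real flow roots has at most $s/c$ flow roots outside $\{1,2,3\}$. Moreover, after at most $s/c$ suitable edges are deleted, each of its connected bridgeless subgraphs is the dual of a chordal plane graph. The theorem of Zhang and Dong is the case $s=0$. These statements remain true if one counts only the non-real roots outside the half-strip $\re\lambda\ge0$, $|\im\lambda|\le1/2$.
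\end{abstract}

\noindent{\bf Mathematics Subject Classifications}: 05C21, 05C31

\section{Introduction}

Graphs in this paper are finite, and loops and parallel edges are permitted, also in chordal graphs as far as parallel edges are concerned. We write $F(G,\lambda)$ and $P(G,\lambda)$ for the flow polynomial and the chromatic polynomial of $G$. Their roots, always counted with multiplicity, are the {\it flow roots} and the {\it chromatic roots} of $G$. Flow roots are considered only for bridgeless graphs, since a bridge makes $F(G,\lambda)$ vanish identically.

A connected plane graph $H$ with dual $H^*$ satisfies $P(H,\lambda)=\lambda F(H^*,\lambda)$. Hence the dual of a loopless chordal plane graph has all its flow roots in $\{1,2,3\}$. Kung and Royle found that these are the only graphs with integral flow roots.

\begin{theo}[\cite{kr}]\label{th-kr}
A connected bridgeless graph all of whose flow roots are integers is the dual of a chordal plane graph.
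\end{theo}

They reached the same conclusion for $3$-connected cubic graphs whose flow roots are merely real. Dong~\cite{dong} studied the real-rooted case in general. He showed that a real-rooted graph $G=(V,E)$ with a flow root outside $\{1,2,3\}$ must satisfy $|E|\ge|V|+17$ and have at least nine flow roots in $(1,2)$. Zhang and Dong have recently proved that no such graph exists.

\begin{theo}[\cite{zd}]\label{th-zd}
A connected bridgeless graph all of whose flow roots are real is the dual of a chordal plane graph, and its flow roots lie in $\{1,2,3\}$.
\end{theo}

For every other connected bridgeless graph, however large, Theorem~\ref{th-zd} provides one pair of non-real roots, and it does not say where they lie. This leaves the following question.

\begin{prob}\label{prob1}
Can a bridgeless graph have many flow roots outside $\{1,2,3\}$ while almost all of its flow roots are real?
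\end{prob}

We show that it cannot. A graph with at least two vertices is {\it non-separable} if it is connected and has neither loops nor cut-vertices. An {\it edge-cut} is the set of edges between a set of vertices and its complement, and it is {\it proper} if its deletion leaves no isolated vertex. We call a graph $G$ with at least two vertices {\it reduced} if it meets the following conditions, which come from \cite{dong}:
\begin{enumerate}
\item $G$ is $3$-edge-connected and non-separable;
\item no $3$-edge-cut of $G$ is proper;
\item deleting any one edge of $G$ leaves a non-separable graph.
\end{enumerate}
Up to powers of $\lambda-1$ and $\lambda-2$, the flow polynomial of any bridgeless graph is a product of flow polynomials of reduced graphs (Lemmas~\ref{split} and~\ref{split2}). Loopless $4$-connected graphs, for example, are reduced.

Let $Z_k$ consist of $k$ parallel edges on two vertices. Put
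\[
\Sigma=\{\lambda\in\mathbb C:\ \re\lambda\ge0,\ |\im\lambda|\le 1/2\},
\]
and let $s(G)$ be the number of flow roots of $G$ outside $\Sigma$. Real flow roots are at least $1$, so {\it every root counted by $s(G)$ is non-real}. Our main result is as follows.

\begin{theo}\label{main}
There is an absolute constant $c>0$ such that the following hold for every bridgeless graph $G=(V,E)$.
\begin{enumerate}
\item If $G$ is reduced and $G\notin\{Z_3,K_4\}$, then $s(G)\ge c|E|$.
\item At most $s(G)/c$ flow roots of $G$ lie outside $\{1,2,3\}$.
\item There is a set $Y$ of at most $s(G)/c$ edges such that every connected bridgeless subgraph of $G-Y$ is the dual of a chordal plane graph.
\end{enumerate}
\end{theo}

\noindent{\bf Remark}: Since $F(G,\lambda)$ has degree at most $|E|$, part (i) is best possible up to the value of $c$. It shows in particular that, for each $s$, only finitely many reduced graphs have at most $s$ non-real flow roots. Theorem~\ref{th-zd} is contained in the case $s(G)=0$ of (ii) and (iii). The proof uses compactness and gives no numerical value for $c$.

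\medskip
The first step of the proof also yields two explicit regions which can replace the real line in Theorem~\ref{th-zd}.

\begin{theo}\label{regions}
Let $G$ be a connected bridgeless graph which is not the dual of a chordal plane graph. Then
\begin{enumerate}
\item some flow root $\lambda$ of $G$ satisfies $|\im\lambda|>\frac12$;
\item some non-real flow root $\lambda$ of $G$ satisfies $|\im\lambda|\ge\frac12|\re\lambda-1|$.
\end{enumerate}
\end{theo}

The constant in (ii) is best possible, as the flow roots of $K_{3,3}$ are $1$, $2$ and $3\pm i$.

Section~\ref{sec2} collects the known facts that we use. In Section~\ref{sec3} we bound $|F(G,\lambda)|$ from below at negative $\lambda$, at large powers of $2$, and at $\lambda=21/20$. Theorems~\ref{main} and~\ref{regions} are proved in Section~\ref{sec4}. There we consider the limiting root distribution of a sequence of graphs violating Theorem~\ref{main}~(i). The leading coefficients of $F(G,\lambda)$ do not determine the moments of this limit, because a few very large non-real roots may dominate the power sums. The first two bounds of Section~\ref{sec3} control these moments instead. An integrality argument then concentrates the limit at $\lambda=2$, and the third bound rules this out.

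\section{Basic results on flows and edge-cuts}\label{sec2}

For a connected graph $G=(V,E)$ we write $n=|V|$, $m=|E|$ and $r=m-n+1$. We let $v_3$ be the number of vertices of degree $3$ and $\gamma$ the number of $3$-edge-cuts. If $G$ is bridgeless, then $F(G,\lambda)$ is monic of degree $r$ with integer coefficients, and $F(G,q)$ counts the nowhere-zero flows with values in any Abelian group of order $q$. The flow polynomial is multiplicative over components and blocks, a loop contributes the factor $\lambda-1$, and $F(G,\lambda)=F(G/e,\lambda)-F(G-e,\lambda)$ if $e$ is not a loop.

For a proper subset $A$ of $V$, let $G_A$ be obtained from $G$ by deleting the edges with no end in $A$ and identifying all vertices outside $A$. Let $A,B$ be disjoint non-empty vertex sets of a loopless graph, joined by exactly $d$ edges. We call $(A,B)$ a {\it split} if either $A\cup B=V$ and $d\le3$, or $A\cup B$ misses exactly one vertex and $d\le1$. The next lemma combines multiplicativity with the factorizations of Jackson~\cite{jac} (see also \cite[Section 2]{dong}).

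\begin{lem}[\cite{jac}]\label{split}
If $(A,B)$ is a split of a loopless bridgeless graph $G$, then $G_A$ and $G_B$ are bridgeless and
\[
F(G_A,\lambda)F(G_B,\lambda)=D(\lambda)F(G,\lambda),
\]
where $D=1$ if $d=0$, $D=\lambda-1$ if $d\in\{1,2\}$, and $D=(\lambda-1)(\lambda-2)$ if $d=3$.
\end{lem}

\begin{lem}[cf.\ \cite{dong}]\label{split2}
Let $G$ be connected, loopless and bridgeless, with $m\ge3$. If $G$ is not reduced, then it has a split $(A,B)$ such that $G_A$ and $G_B$ both have fewer than $m$ edges.
\end{lem}

\begin{proof}
Suppose that some $G-e$ has a cut-vertex $v$. Divide the components of $G-e-v$ into two non-empty groups, with vertex sets $A$ and $B$. This is a split, and it is as required because $v$ has a neighbour in each of $A$ and $B$.

Otherwise each $G-e$ is non-separable with at least two edges, and hence bridgeless. Then $G$ is non-separable and $3$-edge-connected, so it has a proper $3$-edge-cut. The two sides of this cut form the required split.
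\end{proof}

\begin{lem}[\cite{wak,kr}]\label{standard}
Let $G$ be bridgeless. Then $G$ has no flow root in $(-\infty,1)$, and $1$ is a simple root if $G$ is non-separable. If $G$ is $3$-edge-connected, then
\[
F(G,\lambda)=\lambda^r-m\lambda^{r-1}+\left(\tbinom m2-\gamma\right)\lambda^{r-2}-\cdots.
\]
\end{lem}

In a reduced graph, every $3$-edge-cut consists of the edges at a vertex of degree $3$. So each edge lies in at most two such cuts, and $\gamma=v_3$ unless $G=Z_3$. The flow roots $\lambda_1,\dots,\lambda_r$ of a reduced graph $G\ne Z_3$ therefore satisfy
\begin{equation}\label{sums}
\sum_i\lambda_i=m,\qquad \sum_i\lambda_i^2=m+2v_3 .
\end{equation}

It will be convenient to treat edges as vectors. A {\it cographic set} is a finite set $S$ of non-zero vectors over $\FF_2$ which can be identified with the edge set of a graph $H$ so that the non-empty subsets with sum zero are exactly the non-empty edge-cuts of $H$. In other words, $S$ represents a simple cographic matroid. Such a graph $H$ has no edge-cut of size $1$ or $2$. Conversely, the edge set of any graph without such cuts becomes a cographic set in the quotient of $\FF_2^{E(H)}$ by the cut space. The flows on $H$ with values in $\FF_2^a$ correspond to the linear maps from the span $\langle S\rangle$ to $\FF_2^a$.

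For $X\subseteq S$, let $\rk X=\dim\langle X\rangle$ and $\nu(X)=|X|-\rk X$. Then $\nu(X)$ is the number of components of $H-X$ minus that of $H$. Let $S/X$ be the set of {\it distinct non-zero} images of the elements of $S$ in $\langle S\rangle/\langle X\rangle$. Subsets of $S$ are cographic: contract the other edges of $H$. So is $S/X$: delete $X$ and the resulting bridges, and then contract edges of $2$-edge-cuts one at a time.

A {\it triangle} of $S$ is a $3$-subset with sum zero, and a {\it quadrilateral} is a $4$-subset with sum zero. Let $\gamma(S)$ be the number of triangles. Both parts of the next lemma are well known.

\begin{lem}\label{cographic}
Let $S$ be a non-empty cographic set.
\begin{enumerate}
\item $S$ is a union of three bases of $\langle S\rangle$. In particular, $|S\cap\langle X\rangle|\le3|X|$ for $X\subseteq S$.
\item Some element of $S$ lies in at most three triangles.
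\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $H$ is connected with $n\ge2$ vertices. Jaeger~\cite{jae} showed that a $3$-edge-connected graph has three spanning trees with no edge common to all three. Their complements are the bases in (i).

Suppose that two $3$-edge-cuts, with sides $A$ and $B$, cross. By submodularity, exactly three edges leave each of $A\cap B$ and $A\setminus B$. Then an even number of edges leave $A$, which is false. So the $3$-edge-cuts are pairwise non-crossing, and there are at most $2n-3$ of them. As $|S|\ge3n/2$, an element lies on average in fewer than four triangles.
\end{proof}

Finally, put $w(S,z)=\sum_{X\subseteq S}(-1)^{|X|}(-z)^{\rk X}$. Inclusion--exclusion gives $F(H,\lambda)=\lambda^{\rk S}w(S,-1/\lambda)$. Hence, if $\lambda_1,\lambda_2,\dots$ are the flow roots of $H$ and $e\in S$, then
\begin{equation}\label{w}
w(S,z)=\prod_i(1+\lambda_iz),\qquad w(S,z)=w(S-e,z)+z\,w(S/e,z),
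\end{equation}
the second identity being deletion--contraction. By induction, $w(S,p)\ge1$ for $p>0$, and
\begin{equation}\label{wupper}
|w(S,z)|\le(1+|z|)^{|S|}\le \exp(|S||z|)\qquad(z\in\mathbb C).
\end{equation}

\section{Lower bounds for flow polynomials}\label{sec3}

No assumption on the flow roots is made in this section.

\subsection{Negative arguments}

Let $0<\eta,\delta<1$. We call a cographic set $S$ {\it $(\eta,\delta)$-robust} if $|S/X|\ge(1-\delta)|S|$ for every $X\subseteq S$ with $|X|\le\eta|S|$. We first show that a set in which every element lies in many quadrilaterals is far from robust.

\begin{lem}\label{quad}
For each $\eta\in(0,1)$ there is a number $K_0$ with the following property. If each element of a cographic set $T$ lies in more than $K_0$ quadrilaterals, then some $Y\subseteq T$ satisfies $|Y|\le\eta|T|/2$ and $|T/Y|\le3|T|/4$.
\end{lem}

\begin{proof}
We may assume that $T\neq\emptyset$. Choose $j$ with $(1-\eta^2/64)^j\le1/8$, and let $K_0=2j^2$. For $e\in T$, the quadrilaterals containing $e$ give more than $K_0$ triples in $T-e$, and no two of these triples share a pair. Take a maximal family of disjoint pairs, each contained in one of the triples, and let $j'$ be its size. Each triple has two elements in the union of the family. So $\binom{2j'}2>2j^2$, and $j'\ge j$.

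Put each element of $T$ into $Y$ independently with probability $\eta/8$. Call $e$ {\it single} if no other element of $T$ is congruent to it modulo $\langle Y\rangle$. If $Y$ contains one of the pairs chosen for $e$, then $e$ is congruent to the fourth element of the corresponding quadrilateral. Thus $e$ is single with probability at most $1/8$. By Markov's inequality, there is an outcome in which $|Y|\le\eta|T|/2$ and at most $|T|/2$ elements are single. For this outcome, $T$ meets at most $3|T|/4$ congruence classes.
\end{proof}

\begin{lem}\label{negative}
Let $S$ be a cographic set with $m$ elements, and let $p>0$.
\begin{enumerate}
\item $\log w(S,p)\ge m\log(1+p)-3mp^2$.
\item If $S$ is $(\eta,\delta)$-robust, then
\[
\log w(S,p)\ge m\log(1+p)-(\gamma(S)+12\delta m)p^2-Kmp^3,
\]
where $K$ depends only on $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
For a cographic set $R$, put $\Phi(R)=\log w(R,p)-|R|\log(1+p)$. Suppose that $e\in R$ lies in $\tau$ triangles and $\kappa$ quadrilaterals. A {\it step at $e$} replaces $R$ by a random set $R'$, equal to $R/e$ with probability $p/(1+p)$ and to $R-e$ otherwise. By (\ref{w}), $w(R,p)=(1+p)\,\EE\, w(R',p)$. Since $|R/e|=|R|-1-\tau$, concavity of the logarithm gives
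\begin{equation}\label{step1}
\Phi(R)\ge\EE\,\Phi(R')-\frac{p\tau}{1+p}\log(1+p)\ge\EE\,\Phi(R')-\tau p^2 .
\end{equation}
By Lemma~\ref{cographic}~(ii) we can always choose $e$ with $\tau\le3$. So (i) follows by induction from $\Phi(\emptyset)=0$.

Each triangle of $R/e$ lifts either to a triangle of $R-e$ or to a triple forming a quadrilateral with $e$. Hence $\EE\,\gamma(R')\le\gamma(R)-\tau+p\kappa$. With $\Psi(R)=\Phi(R)+\gamma(R)p^2$, inequality (\ref{step1}) now gives
\begin{equation}\label{step2}
\Psi(R)\ge\EE\,\Psi(R')-\kappa p^3 .
\end{equation}
Take $K_0$ from Lemma~\ref{quad}. Starting from $S$, perform steps at elements lying in at most $K_0$ quadrilaterals of the current set, for as long as there are any. The process stops after at most $m$ steps at a random set $T$, which may be empty. By (\ref{step2}) and (i),
\begin{equation}\label{step3}
\Psi(S)\ge\EE\,\Psi(T)-K_0mp^3\ge-3p^2\,\EE|T|-K_0mp^3 .
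\end{equation}

It remains to bound $\EE|T|$. Let $X\subseteq S$ contain one preimage of $e$ for each step with outcome $R/e$. Then $T\subseteq S/X$ and $\EE|X|\le pm$. Apply Lemma~\ref{quad} to $T$, and lift the resulting set $Y$ to a set $Y'\subseteq S$ of the same size. Then
\[
|S/(X\cup Y')|\le|S/X|-|T|+|T/Y|\le m-|T|/4 .
\]
If $|X|\le\eta m/2$, then $|X\cup Y'|\le\eta m$, and robustness gives $|T|\le4\delta m$. The event $|X|>\eta m/2$ has probability at most $2p/\eta$. Hence $\EE|T|\le4\delta m+2pm/\eta$, and (\ref{step3}) gives (ii) with $K=K_0+6/\eta$.
\end{proof}

\subsection{Large powers of two}

We next show that a reduced graph whose edge set is not robust has unusually many nowhere-zero flows in large groups. The vertex ordering and the successive forests used in the next two proofs are standard devices, for which see Nagamochi and Ibaraki~\cite{ni}.

\begin{lem}\label{nullity}
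Let $S$ be a cographic set, let $\phi:\langle S\rangle\to\FF_2^b$ be a uniformly random linear map, and let $N=\{e\in S:\phi(e)=0\}$. Then $\EE\,\nu(N)\le(7/16)^b\,\nu(S)$.
\end{lem}

\begin{proof}
The coordinates of $\phi$ are independent and subsets of $S$ are cographic, so it suffices to treat $b=1$. We may also assume that the graph $H$ of $S$ is connected, with $n\ge2$ vertices. Thus $\nu(S)=n-1$.

Order the vertices $x_1,\dots,x_n$ greedily, so that each $x_i$ is joined to $\{x_1,\dots,x_{i-1}\}$ by as many edges as possible. For $i\ge2$, call $x_i$ {\it light} if there is exactly one such edge, and {\it heavy} if there are more. Let $h$ be the number of heavy vertices, and note that $x_n$ is heavy.

Let $B_i$ be the set of vertices after $x_i$ with a neighbour in $\{x_1,\dots,x_i\}$. Always $|B_i|\ge|B_{i-1}|-1$. Suppose that $x_i$ and $x_{i+1}$ are both light. As $H$ is $3$-edge-connected, at least two edges join $x_i$ to later vertices. By the choice of $x_{i+1}$, they end at distinct vertices outside $B_{i-1}$, and so $|B_i|\ge|B_{i-1}|+1$. This applies to all but at most $2h$ of the indices $2\le i\le n$. Since $B_n=\emptyset$, we get $(n-1-2h)-2h\le0$, that is, $h\ge(n-1)/4$.

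Consider a component of $H-N$ not containing $x_1$. All edges from its first vertex to earlier vertices lie in $N$. For a light vertex this event has probability $1/2$. For a heavy vertex it has probability at most $1/4$, since any two elements of $S$ are linearly independent. Therefore $\EE\,\nu(N)\le(n-1)/2-h/4\le7(n-1)/16$.
\end{proof}

Flows which avoid prescribed values were introduced by Jaeger, Linial, Payan and Tarsi~\cite{jlpt}; see also \cite{dlms,lt}. The correction step in the proof below is the usual spanning tree argument of that theory. What we need is a count that is accurate to first order in $1/q$. For $a\ge6$, let $\Gamma_0\cong\FF_2^6$ be the subgroup of $\FF_2^a$ supported on the first six coordinates.

\begin{lem}\label{lists}
Let $\beta>0$, and let $q=2^a$ be sufficiently large in terms of $\beta$. Let $S$ be a cographic set, and let $A_e\subseteq\Gamma_0$ for $e\in S$. Then a uniformly random linear map $\phi:\langle S\rangle\to\FF_2^a$ satisfies $\phi(e)\notin A_e$ for all $e\in S$ with probability at least
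\[
\exp\Big(-\frac1q\Big(\sum_{e\in S}|A_e|+\beta|S|\Big)\Big).
\]
\end{lem}

\begin{proof}
Fix $q_0=2^{a_0}$ with $a_0\ge9$ and $2^{12}/q_0\le\beta/2$. For $N\subseteq S$, let $\pi(N)$ be the probability that a uniformly random linear map $\langle N\rangle\to\FF_2^{a_0}$ avoids $A_e$ at every $e\in N$. We first show that
\begin{equation}\label{pi}
\pi(N)\ge q_0^{-2\nu(N)}\prod_{e\in N}\big(1-|A_e|/q_0\big).
\end{equation}

Let $H$ be a graph of the cographic set $N$. Remove a maximal spanning forest from $H$ three times in succession, and let $H_0$ be the union of the three forests. Then $|E(H_0)|\le3\nu(N)$. An edge-cut of $H$ is either contained in $H_0$ or meets all three forests, so $H_0$ has no edge-cut of size $1$ or $2$. By Lemma~\ref{cographic}~(i), the cographic set of $H_0$ is a union of three bases $I_1,I_2,I_3$.

Give each edge $e$ outside $H_0$ any value not in $A_e$. These values extend to a flow on $H$, because $H_0$ contains a maximal spanning forest. A flow on $H_0$ may be prescribed freely on $I_t$. So, by adding a flow supported on $H_0$, we can make coordinate $6+t$ equal to $1$ on all of $I_t$, for $t=1,2,3$. Now no edge of $H_0$ has its value in $\Gamma_0$. This produces at least
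\[
\prod_{e\notin E(H_0)}(q_0-|A_e|)\ \ge\ q_0^{|N|-3\nu(N)}\prod_{e\in N}\big(1-|A_e|/q_0\big)
\]
suitable flows, out of $q_0^{|N|-\nu(N)}$ flows in all. So (\ref{pi}) holds.

Now write $a=a_0+b$, and let $N$ be the set of elements of $S$ at which the last $b$ coordinates of $\phi$ vanish. Outside $N$ we have $\phi(e)\notin\Gamma_0$, so the probability to be bounded is $\EE\,\pi(N)$. Each element lies in $N$ with probability $2^{-b}=q_0/q$. We use concavity, (\ref{pi}), Lemma~\ref{nullity}, and the inequality $\log(1-x)\ge-x-x^2$ for $0\le x\le\frac12$:
\begin{align*}
\log\EE\,\pi(N)
&\ge\frac{q_0}q\sum_{e\in S}\log\Big(1-\frac{|A_e|}{q_0}\Big)-2\Big(\frac7{16}\Big)^b|S|\log q_0\\
&\ge-\frac1q\Big(\sum_{e\in S}|A_e|+\frac{2^{12}}{q_0}|S|+2\Big(\frac78\Big)^b|S|\,q_0\log q_0\Big).
\end{align*}
The lemma follows as soon as $2(7/8)^bq_0\log q_0\le\beta/2$.
\end{proof}

\begin{lem}\label{positive}
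Let $\beta>0$, and let $q=2^a$ be sufficiently large in terms of $\beta$. Let $G=(V,E)$ be reduced, and regard $E$ as a cographic set. Then, for every $X\subseteq E$,
\[
\log\frac{F(G,q)}{q^r}\ge-\frac1q\Big((1+\beta)m-\frac{m-|E/X|}{100}\Big)-2|X|\log q .
\]
\end{lem}

\begin{proof}
At most $3|X|$ edges lie in $\langle X\rangle$. The others fall into $|E/X|$ congruence classes modulo $\langle X\rangle$. Choose a representative of each class, and let $e^*$ be the representative of the class of $e$. Call an edge $e\notin\langle X\rangle$ {\it good} if $e\ne e^*$ and $e+e^*\notin E$. If $e+e^*\in E$, then $\{e,e^*,e+e^*\}$ is a triangle meeting $\langle X\rangle$, and it determines $e$. Each edge lies in at most two triangles, so this happens for at most $6|X|$ edges $e$. Thus at least $m-|E/X|-9|X|$ edges are good.

Write $E$ as a union of bases $I_1,I_2,I_3$. For $t=1,2,3$, define a linear map $\psi_t:\langle E\rangle\to\FF_2^2$ by choosing uniformly random non-zero values on $I_t$, all choices being independent. Then $\psi=(\psi_1,\psi_2,\psi_3)$ is a nowhere-zero $\Gamma_0$-flow. If $e$ is good, then $e+e^*$ is a sum of $j\ge2$ elements of $I_t$, and so
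\[
\Pr\big(\psi_t(e+e^*)=0\big)=\tfrac14\big(1+3(-\tfrac13)^j\big)\ge\tfrac29 .
\]
Hence $\psi(e)=\psi(e^*)$ with probability at least $(2/9)^3>1/100$. Fix a $\psi$ for which this equality holds for at least a hundredth of the good edges. For $x\in E/X$, let $A_x$ be the set of values of $\psi$ on the edges with image $x$. Then
\[
\sum_{x\in E/X}|A_x|\le m-\frac{m-|E/X|-9|X|}{100}.
\]

Let $\phi:\langle E\rangle/\langle X\rangle\to\FF_2^a$ be linear, with $\phi(x)\notin A_x$ for all $x\in E/X$, and write $\bar e$ for the image of $e$. The flow $e\mapsto\psi(e)+\phi(\bar e)$ equals $\psi(e)\ne0$ if $e\in\langle X\rangle$, and it is non-zero on the other edges by the choice of $\phi$. Different maps $\phi$ give different flows. As $\rk(E/X)\ge r-|X|$, Lemma~\ref{lists} applied to $E/X$ gives
\[
F(G,q)\ge q^{r-|X|}\exp\Big(-\frac1q\Big(\sum_x|A_x|+\beta m\Big)\Big),
\]
and the result follows.
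\end{proof}

\subsection{An argument slightly larger than one}

Fix $\eps=1/20$. For a connected graph $G$, put
\[
f(G)=(-1)^{r-1}F(G,1+\eps)/\eps .
\]
Then $f(G)=f(G-e)+f(G/e)$ if $e$ is neither a loop nor a bridge. Let $G$ be the union of connected edge-disjoint subgraphs $H_1$ and $H_2$. Then
\begin{align}
f(G)&=-\eps f(H_1)f(H_2) &&\text{if } |V(H_1)\cap V(H_2)|=1,\label{one}\\
f(G)&=f(H_1+xy)f(H_2+xy)+\eps f(H_1)f(H_2) &&\text{if } V(H_1)\cap V(H_2)=\{x,y\}.\label{two}
\end{align}
Here $H_i+xy$ is $H_i$ with a new edge $xy$. Equation (\ref{two}) restates the standard identity
\[
F(G,\lambda)=F(H_1,\lambda)F(H_2,\lambda)+\frac{F(H_1+xy,\lambda)F(H_2+xy,\lambda)}{\lambda-1},
\]
which follows, for prime $\lambda$, by sorting the flows according to the net amount that $H_1$ carries from $x$ to $y$.

The positivity in the next lemma is known \cite{wak}. The proof is a quantitative form of the series and parallel reductions used for the interval $(1,32/27]$, as in Jackson and Sokal~\cite{js}.

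\begin{lem}\label{theta}
Let $G$ be non-separable with $m\ge2$. Then $f(G)>0$, and for each edge $e$ the ratio $\theta=f(G-e)/f(G)$ lies in $[-2\eps,1+2\eps]$.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=2$, then $G=Z_2$, $f(G)=1$ and $\theta=0$. Let $m\ge3$ and $e=xy$. If $G-e$ and $G/e$ are both non-separable, then $f(G-e)$ and $f(G/e)$ are positive, so $f(G)>0$ and $0<\theta<1$.

Suppose that $G-e$ is separable. Then $G-e=H_1\cup H_2$, where $H_1$ and $H_2$ are connected and share only a vertex $v$, with $x$ in $H_1-v$ and $y$ in $H_2-v$. The graphs $G_1=H_1+xv$ and $G_2=H_2+yv$ are non-separable and have between $2$ and $m-1$ edges. Put $\theta_i=f(H_i)/f(G_i)$. By Lemma~\ref{split}, $f(G)=f(G_1)f(G_2)>0$. By (\ref{one}), $|\theta|=\eps|\theta_1\theta_2|\le1.21\eps$.

Suppose that $G/e$ is separable. Then $G-e=H_1\cup H_2$, where $H_1$ and $H_2$ are connected, edge-disjoint and share exactly $x$ and $y$. The graphs $G_i=H_i+e$ are non-separable and have between $2$ and $m-1$ edges. Again put $\theta_i=f(H_i)/f(G_i)$. By (\ref{two}) and (\ref{one}),
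\[
f(G-e)=f(G_1)f(G_2)(1+\eps\theta_1\theta_2),\qquad
f(G/e)=-\eps f(G_1)f(G_2)(1-\theta_1)(1-\theta_2).
\]
Adding these gives $f(G)=f(G_1)f(G_2)\big(1-\eps(1-\theta_1-\theta_2)\big)\ge0.94f(G_1)f(G_2)>0$. Moreover, $|1-\theta|=|f(G/e)|/f(G)\le1.21\eps/0.94<2\eps$.
\end{proof}

\begin{lem}\label{nearone}
If $G$ is reduced and $G\ne Z_3$, then
\[
|F(G,1+\eps)|\ge\eps\,(1-3\eps^2)^m(1-\eps)^{r-v_3/2}.
\]
\end{lem}

\begin{proof}
A {\it $2$-separation} of a non-separable graph expresses it as a union of two edge-disjoint subgraphs $H_1,H_2$ which have at least two edges each and share exactly two vertices. Both subgraphs are then connected. Call a vertex {\it inner} if it has at least three distinct neighbours and is not a shared vertex of any $2$-separation. Let $\iota(G)$ be the number of inner vertices.

\claim{1}{$f(G)\ge1$ for every simple $3$-connected graph $G$.}

The wheel with $\ell\ge3$ spokes has flow polynomial $(\lambda-2)^\ell+(-1)^\ell(\lambda-2)$, so $f=\sum_{i=1}^{\ell-1}(1-\eps)^i>1$. By Tutte's wheel theorem~\cite{tut}, any other simple $3$-connected graph $G$ has an edge $e$ such that $G-e$ or $G/e$ is simple and $3$-connected. Both of these graphs are non-separable, so $f(G)\ge\max\{f(G-e),f(G/e)\}$ by Lemma~\ref{theta}. The claim follows by induction.

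\claim{2}{$f(G)\ge(1-3\eps^2)^{m-3}(1-\eps)^{r-1-\iota(G)/2}$ for every non-separable $G$ with $m\ge3$.}

If $G$ has no $2$-separation, then $G$ is $K_3$, or $Z_3$, or simple and $3$-connected. Equality holds in the first two cases. In the third, $r-1=m-n\ge n/2$, and Claim~1 applies.

Otherwise take a $2$-separation $H_1,H_2$ with shared vertices $x,y$. The graphs $G_i=H_i+xy$ are non-separable, and their parameters satisfy $3\le m_i<m$, $m_1+m_2=m+2$ and $r_1+r_2=r+1$. A $2$-separation of $G_i$ gives one of $G$ with the same shared vertices, on replacing the new edge by $H_{3-i}$. So each inner vertex of $G$ is inner in $G_1$ or $G_2$, and $\iota(G)\le\iota(G_1)+\iota(G_2)$. By (\ref{two}) and Lemma~\ref{theta},
\[
f(G)\ge\big(1-2\eps^2(1+2\eps)\big)f(G_1)f(G_2)\ge(1-3\eps^2)f(G_1)f(G_2).
\]
The claim follows by induction on $m$.

\claim{3}{If $G$ is reduced and $G\ne Z_3$, then $\iota(G)\ge v_3$.}

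Let $v$ have degree $3$, and suppose that $v$ and $x$ are the shared vertices of a $2$-separation. One side, say $H_1$, has exactly one edge $e$ at $v$. As $H_1$ has a second edge, it has a vertex other than $v$ and $x$. In $G-e$, this vertex is separated from $v$ by $x$, which is impossible in a reduced graph. Also, no two edges at $v$ are parallel, since $m\ge4$ and they would form one side of such a $2$-separation. So $v$ is inner.

\medskip
The lemma follows from Claims~2 and~3.
\end{proof}

\section{Graphs with few non-real flow roots}\label{sec4}

Throughout this section, $g(\lambda)=(\lambda-1)(\lambda-2)$, and $x$ and $y$ are the real and imaginary parts of $\lambda$. Removing all factors $\lambda-1$ and $\lambda-2$ from $F(G,\lambda)$ leaves a monic integer polynomial whose values at $1$ and $2$ are non-zero integers. Hence
\begin{equation}\label{integral}
\sum_{\lambda_i\ne1,2}\log|\lambda_i-1|\ge0,\qquad
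\sum_{\lambda_i\ne1,2}\log|\lambda_i-2|\ge0 .
\end{equation}
The first of these inequalities is the key observation of Zhang and Dong~\cite{zd}. We use both, through auxiliary functions of the kind that Smyth~\cite{smy} applied to mean values of algebraic integers.

\begin{lem}\label{aux}
Let $\lambda\ne1,2$. Then $\re g(\lambda)-\log|\lambda-2|\ge\frac12\big((x-1)^2-3y^2\big)$. If $|y|\le\frac12$, then also $\re g(\lambda)-\log|g(\lambda)|\ge\frac16$.
\end{lem}

\begin{proof}
The first inequality follows from $\log|\lambda-2|\le(|\lambda-2|^2-1)/2$.

For the second, let $u=\re g(\lambda)=(x-\frac32)^2-y^2-\frac14\ge-\frac12$. Then $(\im g(\lambda))^2=4y^2(x-\frac32)^2\le u+\frac12$, and so
\[
\re g(\lambda)-\log|g(\lambda)|\ge u-\tfrac12\log\big(u^2+u+\tfrac12\big).
\]
The right side has derivative $u^2/(u^2+u+\frac12)\ge0$, and its value at $u=-\frac12$ is $\log2-\frac12>\frac16$.
\end{proof}

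\begin{lem}\label{base}
Let $G$ be reduced. Suppose that all its flow roots satisfy $|y|\le\frac12$, or that all its non-real flow roots satisfy $2|y|<|x-1|$. Then $G\in\{Z_3,K_4\}$.
\end{lem}

\begin{proof}
Assume that $G\ne Z_3$, and let $k=n-v_3$. By (\ref{sums}),
\begin{equation}\label{trace}
\sum_ig(\lambda_i)=(m+2v_3)-3m+2r=2-2k .
\end{equation}

Suppose first that all roots are $1$ or $2$; here we argue as in \cite{dong}. By (\ref{trace}), $k=1$. As $1$ is a simple root, $m=2r-1$, that is, $m=2n-1$. So the vertex $v$ of degree above $3$ has degree $n+1$, and $n\ge3$. The connected graph $G-v$ has $n-2$ edges and is therefore a tree. Deleting one of its edges from $G$ makes $v$ a cut-vertex, a contradiction.

Thus some root differs from $1$ and $2$. Under either hypothesis, Lemma~\ref{aux} and (\ref{integral}) show that the sum (\ref{trace}) is positive. So $k=0$. Then $G$ is cubic, and $2$ is a flow root. Set aside one root $1$ and one root $2$, and let $\sum'$ run over the remaining $d=n/2-1\ge1$ roots. By (\ref{sums}),
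\[
{\sum}'(\lambda-3)=0,\qquad {\sum}'(\lambda-3)^2=2-2d .
\]
Under the first hypothesis, $\re\big((\lambda-3)^2\big)\ge-\frac14$ for each root, so $2-2d\ge-d/4$. Under the second,
\[
0<{\sum}'\big((x-1)^2-4y^2\big)\le4{\sum}'\Big(\re\big((\lambda-3)^2\big)+(x-3)+1\Big)=8-4d .
\]
In both cases $d=1$. So $G$ is a $3$-edge-connected cubic graph on four vertices, that is, $G=K_4$.
\end{proof}

We can now prove the central part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Suppose that no constant $c>0$ works. Then there are reduced graphs $G_j\notin\{Z_3,K_4\}$, with edge sets $E_j$ of size $m_j$, such that $s(G_j)/m_j\to0$. By Lemma~\ref{base}, $s(G_j)\ge1$, and so $m_j\to\infty$. Passing to a subsequence, we may assume that
\[
|V(G_j)|/m_j\to\alpha,\qquad v_3(G_j)/m_j\to\sigma,\qquad\text{where }\sigma\le\alpha .
\]
Let $\mu_j$ be the measure on $\mathbb C$ that puts mass $1/m_j$ at each flow root of $G_j$, counted with multiplicity. Let $\mu_j'$ be its restriction to $\mathbb C\setminus\{1,2\}$. These measures have total mass at most $1$. By (\ref{w}) and (\ref{wupper}),
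\begin{equation}\label{potential}
\int\log|1+z\lambda|\,d\mu_j(\lambda)=\frac1{m_j}\log|w(E_j,z)|\le|z| .
\end{equation}

\claim{1}{Along a further subsequence, $\mu_j$ and $\mu_j'$ converge weakly to measures $\mu$ and $\mu'$ supported on $\Sigma$. The measure $\mu$ has total mass $1-\alpha$, and $\mu-\mu'$ is concentrated at $2$. Moreover,
\begin{itemize}
\item[\rm(a)] $\int h\,d\mu_j\to\int h\,d\mu$ for each continuous $h$ with $|h(\lambda)|=O(1+\log^+|\lambda|)$;
\item[\rm(b)] $\limsup_j\int\log|Q|\,d\mu_j\le\int\log|Q|\,d\mu$ for each non-zero polynomial $Q$.
\end{itemize}
Statements {\rm(a)} and {\rm(b)} also hold for $\mu_j'$ and $\mu'$.}

Averaging (\ref{potential}) over the circle $|z|=1/R$ gives $\int\log^+(|\lambda|/R)\,d\mu_j\le1/R$. For $R\ge3$ and $|\lambda|\ge R^2$ we have $1+\log|\lambda|\le3\log(|\lambda|/R)$. Hence
\[
\int_{|\lambda|\ge R^2}(1+\log|\lambda|)\,d\mu_j\le3/R\qquad\text{for all }j .
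\]
So the measures are tight, a convergent subsequence exists, and (a) holds along it. To get (b), apply (a) to $\max\{\log|Q|,-M\}$ and let $M\to\infty$. The other assertions hold because $\Sigma$ is closed, $\mu_j(\mathbb C\setminus\Sigma)\to0$, $\mu_j(\mathbb C)\to1-\alpha$ and $\mu_j(\{1\})=1/m_j$.

\claim{2}{$\int x\,d\mu=1$.}

For $\lambda\in\Sigma$ and $p>0$ we have $|1+p\lambda|^2=(1+px)^2+p^2y^2$, and so
\begin{equation}\label{sandwich}
0\le\log(1+px)\le\log|1+p\lambda|\le px+p^2/8 .
\end{equation}
The average of $\log|1+z\lambda|$ over the circle $|z-p|=p^2$ is $h(\lambda)=\log\max\{|1+p\lambda|,\,p^2|\lambda|\}$, a function to which (a) applies. By (\ref{potential}),
\[
\int\log(1+px)\,d\mu\le\int h\,d\mu=\lim_j\int h\,d\mu_j\le p+p^2 .
\]
Divide by $p$ and let $p\to0$. Fatou's lemma gives $\int x\,d\mu\le1$.

On the other hand, Lemma~\ref{negative}~(i) and (b) give $\int\log|1+p\lambda|\,d\mu\ge\log(1+p)-3p^2$. Using the last inequality of (\ref{sandwich}), dividing by $p$ and letting $p\to0$, we get $\int x\,d\mu\ge1$.

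\claim{3}{For each $\delta\in(0,1)$ there is $\eta\in(0,1)$ such that $E_j$ is $(\eta,\delta)$-robust for all large $j$.}

By Claim~2, $|\lambda|$ is $\mu$-integrable. The function $q\log|1-\lambda/q|$ is at most $|\lambda|$ and tends to $-x$ as $q\to\infty$. So Fatou's lemma gives
\[
\limsup_{q\to\infty}\ q\int\log|1-\lambda/q|\,d\mu\le-1 .
\]
Let $\beta=\delta/400$. Fix a power of two, $q$, so large that Lemma~\ref{positive} applies and
\begin{equation}\label{choiceq}
q\int\log|1-\lambda/q|\,d\mu<-1+\beta .
\end{equation}
Put $\eta=\beta/(2q\log q)$. If $E_j$ is not $(\eta,\delta)$-robust, then Lemma~\ref{positive} gives
\[
q\int\log|1-\lambda/q|\,d\mu_j\ge-1-\beta+\frac\delta{100}-2\eta q\log q=-1+2\beta .
\]
By (b) and (\ref{choiceq}), this holds for only finitely many $j$.

\claim{4}{$\int\re(\lambda^2)\,d\mu\le1+2\sigma$.}

Fix $\delta\in(0,1)$ and take $\eta$ from Claim~3. Recall that $\gamma(E_j)=v_3(G_j)$. By Lemma~\ref{negative}~(ii), (b) and Claim~2, for all $p>0$,
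\[
\int\frac{px-\log|1+p\lambda|}{p^2}\,d\mu\le\frac{p-\log(1+p)}{p^2}+\sigma+12\delta+Kp ,
\]
where $K$ does not depend on $p$. By (\ref{sandwich}) the integrand is at least $-1/8$ on $\Sigma$, and it tends to $\re(\lambda^2)/2$ as $p\to0$. Fatou's lemma gives $\int\re(\lambda^2)\,d\mu\le1+2\sigma+24\delta$. Now let $\delta\to0$.

\claim{5}{$\mu$ is a point mass of weight $1/2$ at $2$, and $\alpha=\sigma=1/2$.}

Since $g(2)=0$, Claims~1, 2 and~4 give
\[
\int\re g\,d\mu'=\int\re g\,d\mu\le(1+2\sigma)-3+2(1-\alpha)=2(\sigma-\alpha)\le0 .
\]
By (\ref{integral}) and (b), $\int\log|g|\,d\mu'\ge0$. As $\mu'$ is supported on $\Sigma$, Lemma~\ref{aux} gives $\int\re g\,d\mu'\ge\mu'(\mathbb C)/6$. Therefore $\mu'=0$ and $\sigma=\alpha$. So $\mu$ is concentrated at $2$, and its mass $1-\alpha$ equals $1/2$ by Claim~2.

\medskip
Finally, let $\eps=1/20$. By Claim~5, the exponent $r-v_3/2$ in Lemma~\ref{nearone} is $(1/4+o(1))m_j$ for $G_j$. That lemma, (b) and Claim~5 give
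\[
\log(1-3\eps^2)+\tfrac14\log(1-\eps)\le\limsup_j\frac{\log|F(G_j,1+\eps)|}{m_j}
\le\int\log|1+\eps-\lambda|\,d\mu=\tfrac12\log(1-\eps).
\]
Thus $(1-3\eps^2)^4\le1-\eps$. But $(1-3\eps^2)^4\ge1-12\eps^2>1-\eps$, a contradiction.
\end{proof}

It remains to pass from reduced graphs to all bridgeless graphs.

\begin{proof}[Proof of Theorem~\ref{main}~(ii) and (iii)]
Let $c$ be as in (i). By Theorem~\ref{th-kr}, part (iii) follows from this statement:
\begin{itemize}
\item[(iii$'$)] there is a set $Y$ of at most $s(G)/c$ edges such that every bridgeless spanning subgraph of $G-Y$ has only integral flow roots.
\end{itemize}
We prove (ii) and (iii$'$) by induction on $|E|$. By multiplicativity, we may assume that $G$ is connected and loopless. If $|E|\le2$ or $G\in\{Z_3,K_4\}$, then all bridgeless subgraphs of $G$ have their flow roots in $\{1,2,3\}$, and we take $Y=\emptyset$. If $G$ is any other reduced graph, then $r\le|E|\le s(G)/c$, and we take $Y=E$.

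Otherwise, take the split $(A,B)$ from Lemma~\ref{split2}. By Lemma~\ref{split}, the flow roots of $G$ other than $1$ and $2$ are those of $G_A$ together with those of $G_B$. So $s(G)=s(G_A)+s(G_B)$, and (ii) follows by induction.

Let $Y_A$ and $Y_B$ be the sets given by (iii$'$) for $G_A$ and $G_B$, and put $Y=Y_A\cup Y_B$. Let $H$ be a bridgeless spanning subgraph of $G-Y$. Then $(A,B)$ is a split of $H$, and $H_A$ and $H_B$ are bridgeless spanning subgraphs of $G_A-Y_A$ and $G_B-Y_B$. By Lemma~\ref{split}, $F(H,\lambda)$ divides $F(H_A,\lambda)F(H_B,\lambda)$, so its roots are integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regions}]
By Theorem~\ref{th-kr}, $G$ has a non-integral flow root. Apply Lemmas~\ref{split} and~\ref{split2} repeatedly, discarding loops and keeping a factor with this root. We arrive at a reduced graph $G'\notin\{Z_3,K_4\}$ whose non-real flow roots are all flow roots of $G$. Both statements now follow from Lemma~\ref{base} applied to $G'$.
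\end{proof}

By duality, Theorem~\ref{main} also bounds the number of non-real chromatic roots of a planar graph.

\begin{cor}
Let $H$ be a connected simple planar graph with exactly $t$ non-real chromatic roots. Then at most $t/c$ chromatic roots of $H$ lie outside $\{0,1,2,3\}$. If $H$ is not complete and no clique of $H$ is a vertex-cut, then $t\ge c|E(H)|$.
\end{cor}

\begin{proof}
Embed $H$ in the plane. As $P(H,\lambda)=\lambda F(H^*,\lambda)$, we have $s(H^*)\le t$, and the first statement follows from Theorem~\ref{main}~(ii).

Under the further hypotheses, $H$ is simple and $2$-connected, so $H^*$ is non-separable and $3$-edge-connected. Each $H/e$ is non-separable, and hence so is each $H^*-e$. A proper $3$-edge-cut of $H^*$ would correspond to a separating triangle of $H$. So $H^*$ is reduced. It is neither $Z_3$ nor $K_4$, because $H$ is not complete. Now apply Theorem~\ref{main}~(i).
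\end{proof}

\noindent{\bf Remark}: The graph $K_{3,3}$ shows that $c\le2/9$ in Theorem~\ref{main}. The non-real flow roots of $Z_4$ are $(3\pm i\sqrt3)/2$, so the half-width $1/2$ in the definition of $\Sigma$ and in Theorem~\ref{regions}~(i) cannot be raised to $\sqrt3/2$. We do not know the best value of either constant.

\begin{prob}
What is the largest $c$ for which Theorem~\ref{main} holds? Does every connected bridgeless graph which is not the dual of a chordal plane graph have a flow root with $|\im\lambda|\ge\sqrt3/2$?
\end{prob}

\end{document}
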